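\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{claim}[thm]{Claim}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{define}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{example}[thm]{Example}
\newtheorem{THM}{Theorem}

\def\R{{\mathbb{R}}}
\def\C{{\mathbb{C}}}
\newcommand{\ip}[2]{\langle #1,#2 \rangle}
\newcommand{\spn}{\textsf{span}}
\newcommand{\dir}{\textsf{dir}}
\newcommand{\eps}{\epsilon}

\begin{document}

\title{Ungar type theorems in high dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the number of directions determined by $n$ points that affinely span a $d$-dimensional space. Over the reals we show that there are at least $d(n-d)-O(d^{26/27}n)$ directions. For all $n \geq 2d$ this is optimal up to a factor that tends to one as $d$ grows. It proves the asymptotic form of a conjecture of Jamison and of Blokhuis and Seress, for which the previous bound was $dn/48$.

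Over the complex numbers the answer is about half as large. There we prove a lower bound of $(d-6)n/2$ in every dimension, and there are sets with $(d-1)n/2+d$ directions. Both proofs replace a rank argument by a metric one, in the spirit of the stable Sylvester-Gallai theorems.
\end{abstract}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Ungar's theorem limits the amount of parallelism among the lines that connect the points of a planar set.

\begin{thm}[\cite{Ung82}]
Suppose $n$ points in $\R^2$ are not all on one line. Then their connecting lines have at least $2\lfloor n/2\rfloor$ different directions.
\end{thm}

This answered a question of Scott \cite{Sco70}, who also asked about three dimensions. That case was solved by Pach, Pinchasi and Sharir.

\begin{thm}[\cite{PPS07}]
Suppose $n \geq 6$ points in $\R^3$ are not all on one plane. Then they determine at least $2n-7$ directions, and at least $2n-5$ if $n$ is odd.
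\end{thm}

One expects every further dimension to contribute about $n$ more directions. The conjecture goes back to Jamison \cite{Jam85} and to Blokhuis and Seress \cite{BS02}. We state it without specifying the lower order term.

\begin{conj}\label{conj-main}
Every set of $n$ points that affinely spans $\R^d$ determines at least $(d-1)n-O(d^2)$ directions.
\end{conj}

A bound of the right order in both $n$ and $d$ was obtained only recently, by Alon and Pinchasi. It is the best general bound that we know of.

\begin{thm}[\cite{AP25}]\label{thm-ap}
For $d \geq 2$, every set of $n$ points that affinely spans $\R^d$ determines at least $dn/48$ directions.
\end{thm}

In this work we find the correct constant in high dimension. We show that $1/48$ can be replaced by $1-o(1)$ when $d$ and $n/d$ are large, which is Conjecture~\ref{conj-main} in asymptotic form. We also solve the corresponding problem over $\C$ up to an additive $O(n)$. There the constant is $1/2$.

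Two parallel connecting lines give a linear dependency among four points, so a set with few directions has many short dependencies. The standard tool for such sets is the rank bound for design matrices \cite{BDWY11,DSW14}. Sharp results in this circle of problems, on ordinary lines and point degrees in complex space, were recently proved by Kroeker and Lund \cite{KL26}. However, no argument that is valid over $\C$ can give a constant above $1/2$ in our problem.

We use instead a metric argument, as do Ai, Dvir, Saraf and Wigderson \cite{ADSW14}. They observed that diagonal dominance of a Gram matrix controls its spectrum as well as its rank, and therefore gives information about {\em distances}. We use diagonal dominance of the Gram matrix of the points themselves. For most pairs of parallel lines, it forces the points on one line to be very close to the points on the other. This divides the set into clusters, and between two clusters we can use the order of the real numbers.

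Several ideas are borrowed. The metric comes from the isotropic position of Barthe \cite{Bar98} and Forster \cite{For02}. Dvir, Saraf and Wigderson \cite{DSW17} used this position to find clusters in locally correctable codes. The count between two clusters is a sweep, as in \cite{GP80,Ung82}, and the clusters are cut out by ball growing \cite{LR99}. All the statements that we use are proved below.

\paragraph{Organization:} Section~\ref{sec-statement} contains the real and complex results, and a general theorem that underlies the real one. The proofs occupy Sections~\ref{sec-pfgen} -- \ref{sec-pfcomplex}.

\paragraph{Notations:} All constants hidden by $O(\cdot)$ are absolute. A {\em chord} of a point set is an unordered pair $\{a,b\}$ of distinct points in it, and its {\em direction} is the linear span of $a-b$. Chords with the same direction are {\em parallel}. We write $\dir(P)$ for the number of directions of chords of $P$. In an inner product space, $uu^*$ is the operator $x \mapsto \ip{x}{u}u$.

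%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Counting directions}\label{sec-statement}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Sections~\ref{sec-real} and \ref{sec-complex} treat the two fields. Section~\ref{sec-gen} isolates the main step of the real case and outlines its proof.

\subsection{The real setting}\label{sec-real}

We begin with a set that has few directions.

\begin{example}\label{ex-real}
Let $n \geq 2d$ and $k=n-2(d-1)$. Take $\pm e_2,\ldots,\pm e_d$ together with $k$ points on the first axis, placed symmetrically about the origin. The axis gives one direction, and the points off it give $(d-1)^2$. Chords between the two parts give at most $(d-1)k$ more. The total is at most
$$(d-1)(n-d+1)+1 \leq d(n-d).$$
\end{example}

Our main result says that no set does much better.

\begin{THM}\label{thm-real}
Let $P$ be a set of $n$ points that affinely spans $\R^d$. Then
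$$\dir(P) \geq d(n-d)-O(d^{26/27}n).$$
\end{THM}

For $n \geq 2d$ we have $d(n-d) \geq dn/2$. So, uniformly in this range, the least possible number of directions is $(1-O(d^{-1/27}))\,d(n-d)$.

The theorem falls short of the exact coefficient $d-1$ in Conjecture~\ref{conj-main}, which remains open, and it says nothing for small $d$. These two limitations are related. Adding one point outside the affine span raises the dimension by one and adds exactly $n$ directions. Hence the exact coefficient in high dimensions would imply the exact coefficient in every dimension. We made no attempt to optimize the exponent $26/27$.

Every direction accounts for at least two nonzero differences, so we also get a bound on difference sets.

\begin{cor}
If $P$ has $n$ points and affinely spans $\R^d$, then $|P-P| \geq 2d(n-d)-O(d^{26/27}n)$.
\end{cor}

Conlon and Lim \cite{CL} proved the sharp bound $(2d-2+\frac{1}{d-1})n-O(d^2)$ for $n$ sufficiently large in terms of $d$. The classical bound for all $n$ is $(d+1)n-\binom{d+1}{2}$ \cite{FHU89}. The corollary gives the leading term $2dn$ as soon as $d$ and $n/d$ are large.

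\subsection{The complex setting}\label{sec-complex}

Roots of unity allow fewer directions.

\begin{example}\label{ex-complex}
Let $k \geq 2$ and let $P \subset \C^d$ consist of the $n=dk$ points $\zeta e_i$ with $\zeta^k=1$. The directions are spanned by the vectors $e_i$ and $e_i-\zeta e_j$ with $i<j$. Thus $\dir(P)=(d-1)n/2+d$.
\end{example}

\begin{THM}\label{thm-complex}
Let $P$ be a set of $n$ points that affinely spans $\C^d$. Then $\dir(P) \geq (d-6)n/2$.
\end{THM}

This applies to real sets as well, and improves Theorem~\ref{thm-ap} for every $d \geq 7$.

\subsection{The general statement}\label{sec-gen}

Theorem~\ref{thm-real} will be reduced to sets that can be represented by well spread unit vectors.

\begin{define}[$(\eps,m)$-frame]
Let $Q \subset \R^d$ be finite. Let $\pi$ be an affine map from $\R^d$ to a Euclidean space $W$ that does not vanish on $Q$, and put $u_a=\pi(a)/\|\pi(a)\|$. We call $\pi$, together with weights $w_a$ for $a \in Q$, an {\em $(\eps,m)$-frame} if $\eps/m \leq w_a \leq 1/(\eps m)$ for all $a$ and
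\begin{equation}\label{eq-frame}
\sum_{a \in Q} w_a \ip{u_a}{x}^2 \leq (1+\eps)\|x\|^2 \qquad \text{for all } x \in W.
\end{equation}
Its {\em weight} is $\sum_a w_a$.
\end{define}

Condition (\ref{eq-frame}) is our form of diagonal dominance. It bounds the sum of squares along each row of the Gram matrix $(\ip{u_a}{u_b})$, so only a small fraction of the entries can be large.

\begin{THM}\label{thm-gen}
Let $n \geq D \geq 1$ be integers, $m=n/D$ and $\eps=D^{-1/27}$. Let $Q \subset \R^d$ be a set of $N \leq n$ points with an $(\eps,m)$-frame of weight $E \leq D$. Let $X \subset Q$ have size at most $D$. Consider the chords $\{a,b\}$ of $Q$ for which $\pi(a)-\pi(b)$ is nonzero and is not parallel to $\pi(x)$ for any $x \in X$. These chords have at least
$$E(N-E)-O(\eps nD)$$
different directions.
\end{THM}

The set $X$ lets us avoid directions that are counted elsewhere in the proof of Theorem~\ref{thm-real}.

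\paragraph{Proof overview:}
Suppose $\{a,b\}$ and $\{a',b'\}$ are parallel, so that $u_a,u_b,u_{a'},u_{b'}$ are dependent. Diagonal dominance will show that, with few exceptions, this happens in only one way: $u_{a'}$ is close to $\pm u_a$ and $u_{b'}$ is close to $\pm u_b$.

If many points have few close neighbors, then many chords have few parallels and we are done. Otherwise almost all of $Q$ splits into tight clusters. By (\ref{eq-frame}) each cluster has weight at most about one, so their number $r$ is at least about $E$. Different pairs of clusters give essentially different directions.

Clusters $A$ and $B$ always give about $\max\{|A|,|B|\}$ directions, and Example~\ref{ex-complex} shows that this is all one can say over $\C$. Over $\R$ a sweep gives about $|A|+|B|-2$. The sum of these numbers over all pairs of clusters is about $(r-1)(N-r)$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
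\section{Proof of Theorem~\ref{thm-gen}}\label{sec-pfgen}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We first set up the sweep.

\begin{lem}\label{lem-sweep}
Let $A,B \subset \R^d$ have sizes $p,q$, and let $g$ be an affine function that is positive on $A$ and negative on $B$. Let $G \subset A \times B$ be a set of chords whose lines contain no third point of $A \cup B$. Then there is an injection $G \to [p] \times [q]$ under which the images $(i,j),(i',j')$ of any two distinct parallel chords satisfy $(i-i')(j-j')<0$.
\end{lem}
\begin{proof}
Choose a linear function $\phi$ such that, for each $(a,b) \in G$ and each third point $x \in A \cup B$, the images of $a,b,x$ under $(g,\phi)$ are not collinear. A generic $\phi$ will do, since we only need it to be nonzero on the finitely many nonzero vectors
$$(g(b)-g(a))(x-a)-(g(x)-g(a))(b-a).$$

For $s \in \R$ put $y_x(s)=\phi(x)-sg(x)$. Let $f_i(s)$ be the $i$'th smallest of the values $y_a(s)$, $a \in A$. Let $h_j(s)$ be the $j$'th largest of the values $y_b(s)$, $b \in B$. Each $f_i$ is strictly decreasing and each $h_j$ is strictly increasing, so $f_i(s)=h_j(s)$ holds for at most one $s$.

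For $(a,b) \in G$ the values $y_a$ and $y_b$ agree at the time
$$s=\frac{\phi(a)-\phi(b)}{g(a)-g(b)},$$
which depends only on the direction of the chord. By the choice of $\phi$, no third point has the same value at this time. So there is a unique cell $(i,j)$ with $f_i(s)=h_j(s)=y_a(s)$, and we send the chord to it.

The cell determines the time and the common value, and hence the chord. Two distinct parallel chords have the same time and different values. The one with the larger value has the larger $i$ and the smaller $j$.
\end{proof}

Let $L(i,j)$ be the number of cells on the anti-diagonal of $[p] \times [q]$ through $(i,j)$, that is,
$$L(i,j)=1+\min\{i-1,q-j\}+\min\{p-i,j-1\}.$$
By the lemma, a chord placed in cell $(i,j)$ is parallel to at most $L(i,j)$ chords of $G$, itself included. There are $p+q-1$ anti-diagonals. If $0<\ell \leq \min\{p,q\}$, then fewer than $2\ell$ of them are shorter than $\ell$, and so
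\begin{equation}\label{eq-cells}
\sum_{(i,j) \in [p] \times [q]} \frac{1}{\max\{L(i,j),\ell\}} \geq p+q-1-2\ell.
\end{equation}

We now turn to the theorem. It is trivial for bounded $D$, so we assume that $\eps$ is smaller than a suitable absolute constant. Put
$$\tau=\eps^3, \qquad M=4\eps^{-7}m, \qquad \ell=\eps^6 m.$$
A point $a \in Q$ {\em leans on} a subspace $S \subset W$ if the orthogonal projection of $u_a$ to $S$ has length at least $\tau$. It leans on a point $b$ if $|\ip{u_a}{u_b}| \geq \tau$. Summing (\ref{eq-frame}) over an orthonormal basis of $S$ and using $w_a \geq \eps/m$, we get:
\begin{equation}\label{eq-lean}
\text{at most $M$ points lean on any subspace of dimension at most two.}
\end{equation}

We will also use the following simple fact. Among $k$ linearly dependent unit vectors, some two have an inner product of absolute value at least $1/(k-1)$. To see this, take the inner product of the dependency with the vector whose coefficient is largest in absolute value.

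Call a chord $\{a,b\}$ of $Q$ {\em good} if
\begin{enumerate}
\item $a$ does not lean on $b$,
\item the line through $a,b$ contains no third point of $Q$, and
\item $\pi(a)-\pi(b)$ is not parallel to $\pi(x)$ for any $x \in X$.
\end{enumerate}
The first condition implies $\pi(a) \neq \pi(b)$, so it is enough to count directions of good chords. By the second, a good chord is determined by its direction and one of its points. In particular, distinct parallel good chords are disjoint.

\begin{claim}\label{cla-bad}
At most $32\eps^{-14}nm$ chords are not good.
\end{claim}
\begin{proof}
By (\ref{eq-lean}) there are at most $nM/2$ leaning pairs. Consider a line with $k \geq 3$ points of $Q$. Their vectors span at most two dimensions, so every three of the points include a leaning pair. The line thus has at least $\binom{k}{3}/(k-2)=\frac13\binom{k}{2}$ leaning pairs. It follows that at most $3nM/2$ chords violate one of the first two conditions.

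Suppose $\{a,b\}$ satisfies the first condition and violates the third, with the point $x$. Then $u_x=\alpha u_a+\beta u_b$ with $0<|\alpha|,|\beta| \leq 2$. Taking the inner product with $u_x$ shows that one of the two points, say $a$, leans on $x$. Also $u_b \in \spn(u_x,u_a)$. By (\ref{eq-lean}) there are at most $M^2$ such chords for each $x$.

The total is at most $3nM/2+DM^2 \leq 2DM^2=32\eps^{-14}nm$.
\end{proof}

Let $\rho(a,b)$ be the sine of the angle between the lines spanned by $u_a$ and $u_b$. It satisfies the triangle inequality, and from now on distances in $Q$ are measured by $\rho$. Two parallel good chords are {\em matched} if they can be labeled $\{a,b\}$ and $\{a',b'\}$ so that
$$\rho(a,a') \leq 2\tau, \qquad \rho(b,b') \leq 2\tau, \qquad \ip{u_a}{u_{a'}}\ip{u_b}{u_{b'}}>0.$$
This relation is symmetric, and every good chord is matched with itself. The next claim is the main step. It turns exact parallelism into approximate coincidence.

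\begin{claim}\label{cla-matched}
At most $6nM^2$ ordered pairs of parallel good chords are not matched.
\end{claim}
\begin{proof}
Call a set of three points {\em tangled} if it can be ordered $x,y,z$ so that $y$ leans on $x$ and $z$ leans on $\spn(u_x,u_y)$. By (\ref{eq-lean}) there are at most $nM^2$ tangled sets. Each lies in at most three unordered pairs of parallel good chords, because choosing which two of its points form a chord determines the other chord. So it suffices to show that two distinct parallel good chords are matched if their four points include no tangled set.

Since $\pi$ is affine, there is $\lambda \neq 0$ with
$$\pi(a)-\pi(b)=\lambda(\pi(a')-\pi(b')).$$
The four unit vectors are dependent, so two of the points lean on each other. These two are not in the same chord, and after relabeling they are $a$ and $a'$. Put
$$z=\pi(a)-\lambda\pi(a')=\pi(b)-\lambda\pi(b').$$
Then $z$ lies in $S=\spn(u_a,u_{a'})$. There is no tangled set, so neither $b$ nor $b'$ leans on $S$. Projecting the second expression for $z$ to $S$ gives
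$$\|z\| \leq 2\tau \max\{\|\pi(b)\|,\|\lambda\pi(b')\|\}.$$
Dividing by the maximum shows that $\rho(b,b') \leq 2\tau$. Also $\lambda\ip{u_b}{u_{b'}}>0$, since otherwise $\|z\|$ would be at least the maximum.

In particular $b'$ leans on $b$. We can therefore repeat the argument with the roles of $a,a'$ and $b,b'$ exchanged. This gives $\rho(a,a') \leq 2\tau$ and $\lambda\ip{u_a}{u_{a'}}>0$, so the chords are matched.
\end{proof}

A {\em charging} assigns numbers $0<c(e) \leq 1/\ell$ to some of the good chords, in such a way that each charged chord $e$ is matched with at most $1/c(e)$ charged chords, itself included.

\begin{claim}\label{cla-charge}
For every charging, the good chords have at least $\sum_e c(e)-96\eps nD$ directions.
\end{claim}
\begin{proof}
For a direction $\delta$ of a good chord, let $s_\delta$ be the total charge of the chords with that direction. Since $1 \geq 2s_\delta-s_\delta^2$, the number of directions is at least $2\sum_e c(e)-\sum_\delta s_\delta^2$.

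The last sum equals $\sum c(e)c(e')$ over ordered pairs of parallel charged chords. For the matched pairs we use $c(e)c(e') \leq (c(e)^2+c(e')^2)/2$, and find that they contribute at most $\sum_e c(e)$. By Claim~\ref{cla-matched} the other pairs contribute at most
$$6nM^2/\ell^2=96\eps^{-26}n=96\eps nD. \qedhere$$
\end{proof}

Note that, by Claim~\ref{cla-bad},
\begin{equation}\label{eq-badloss}
\frac{1}{\ell} \cdot (\text{number of chords that are not good}) \leq 32\eps^{-20}n \leq \eps nD.
\end{equation}
So leaving out these chords costs at most $\eps nD$ in any of the chargings below. We now cut $Q$ into clusters.

\begin{claim}\label{cla-clusters}
There are disjoint sets $C_1,\ldots,C_r,\Delta \subset Q$, covering all but at most $\eps^2 n$ points, with the following properties.
\begin{enumerate}
\item Each cluster $C_i$ has more than $\eps^5 m$ points and weight at most $1+3\eps$. It lies within distance $\sqrt{\eps}$ of a point of $Q$, called its center.
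\item Points in different clusters are at distance more than $2\tau$.
\item Each point of $\Delta$ has at most $\eps^5 m$ points of $\Delta$ within distance $2\tau$.
\end{enumerate}
\end{claim}
\begin{proof}
By (\ref{eq-frame}), a ball of radius $\sqrt{\eps}$ around a point of $Q$ has weight at most $(1+\eps)/(1-\eps) \leq 1+3\eps$. Hence it has at most $2m/\eps$ points.

We remove points in rounds. Suppose some remaining point $x$ has more than $\eps^5 m$ remaining points within distance $2\tau$. Let $b_j$ be the number of remaining points within distance $2\tau j$ of $x$, for $1 \leq j \leq J=\lfloor \eps^{-5/2}/2\rfloor$. We have $2\tau J \leq \sqrt{\eps}$, so $b_J/b_1 \leq 2\eps^{-6}$. For small $\eps$ this is less than $(1+\eps^2)^{J-1}$. Thus $b_{j+1} \leq (1+\eps^2)b_j$ for some $j<J$.

The remaining points within distance $2\tau j$ of $x$ form a new cluster. The other remaining points within distance $2\tau(j+1)$ are discarded, and there are at most $\eps^2 b_j$ of them. Every point that still remains is at distance more than $2\tau$ from the new cluster. When no such $x$ exists, let $\Delta$ be the set of remaining points.
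\end{proof}

\paragraph{The case $|\Delta| \geq \eps^2 n$.}
Give the charge $1/(\eps^5 m)$ to every good chord inside $\Delta$. A chord matched with $\{a,b\}$ has a point within distance $2\tau$ of $a$, and it is determined by that point. So this is a charging. The set $\Delta$ has at least $\eps^4 n^2/4$ chords, and by (\ref{eq-badloss}) the total charge is at least $nD/(4\eps)-\eps nD$. Claim~\ref{cla-charge} now gives at least $nD \geq EN$ directions.

\paragraph{The case $|\Delta|<\eps^2 n$.}
Let $N'=\sum_i |C_i|$. Then $N' \geq N-2\eps^2 n$, and the points outside the clusters have total weight at most $2\eps^2 n/(\eps m)=2\eps D$. Each cluster has weight at most $1+3\eps$, so
\begin{equation}\label{eq-r}
r \geq E-5\eps D.
\end{equation}
We will only charge chords that join two different clusters. By the second property in Claim~\ref{cla-clusters}, two such chords can be matched only if they join the same two clusters.

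\begin{claim}\label{cla-first}
There is a charging of total at least $(r-1)N'/2-\eps nD$.
\end{claim}
\begin{proof}
Give the charge $1/\min\{|A|,|B|\}$ to every good chord between clusters $A$ and $B$. Parallel good chords are disjoint, so this is a charging. If all chords between $A$ and $B$ were good, their total would be $\max\{|A|,|B|\} \geq (|A|+|B|)/2$. Sum over the pairs of clusters and apply (\ref{eq-badloss}).
\end{proof}

\begin{claim}\label{cla-second}
There is a charging of total at least $(r-1)\big((1-2\eps)N'-r\big)-\eps nD$.
\end{claim}
\begin{proof}
For a cluster $C$ with center $x$, let $x_C$ be one of the two vectors $\pm u_x$. Split $C$ into $C^+$ and $C^-$ according to the sign of $\ip{u_a}{x_C}$, and choose $x_C$ so that $|C^+| \geq |C^-|$. For $a \in C^{\pm}$ we have $\|u_a \mp x_C\| \leq 2\sqrt{\eps}$. Hence, for $a,a' \in C$, the sign of $\ip{u_a}{u_{a'}}$ is the product of the signs of $a$ and $a'$. By the definition of matching, it follows that the product of the signs of the two ends is the same for two matched chords.

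Fix two clusters and name them $A,B$ so that $|A^-| \geq |B^-|$. We use the rectangle of chords $A^+ \times B^+$. If $|A^-| \geq \ell$ we also use the rectangle $A^- \times B^+$. Since $|A^+|,|B^+|>\eps^5 m/2$, both sides of every rectangle used have size at least $\ell$. The two rectangles have opposite sign products, so matched chords never lie in different rectangles.

Suppose a rectangle $A^\sigma \times B^+$ contains a good chord. Then $|\ip{x_A}{x_B}|=O(\sqrt{\eps})$. So the affine function
$$g(y)=\ip{\pi(y)}{\sigma x_A-x_B}$$
is positive on $A^\sigma$ and negative on $B^+$. Apply Lemma~\ref{lem-sweep} to the good chords of the rectangle, and give the chord in cell $(i,j)$ the charge $1/\max\{L(i,j),\ell\}$. Doing this in all rectangles defines a charging.

The number of empty cells of a rectangle equals the number of its chords that are not good. So by (\ref{eq-cells}) a $p \times q$ rectangle receives a total of at least $p+q-1-2\ell$, less $1/\ell$ for each such chord. This also holds for a rectangle with no good chord.

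We now add the terms $p+q-1-2\ell$ for the rectangles of $A$ and $B$. If both rectangles are used, we use $|B^+| \geq |B^-|$. If only one is used, we use $|B^-| \leq |A^-|<\ell$. In both cases the sum is at least
$$|A|+|B|-2-4\ell \geq (1-2\eps)(|A|+|B|)-2,$$
where the last step uses $|A|,|B|>\ell/\eps$. Sum over the $\binom{r}{2}$ pairs of clusters and apply (\ref{eq-badloss}).
\end{proof}

Put $N''=(1-2\eps)N'$. Replacing the factor $r-1$ by $r$ in the last two claims changes the totals by at most $n \leq \eps nD$. So by Claim~\ref{cla-charge} the number of directions is at least
$$r \cdot \max\{N''-r,\,N''/2\}-O(\eps nD).$$
Let $E'=\max\{E-5\eps D,0\}$, so that $E' \leq r$ by (\ref{eq-r}). If $r \leq N''/2$, then $r(N''-r) \geq E'(N''-E')$. Otherwise $rN''/2 \geq (N'')^2/4 \geq E'(N''-E')$. Finally,
$$E'(N''-E') \geq EN-E^2-O(\eps nD),$$
since $N'' \geq N-4\eps n$. This proves Theorem~\ref{thm-gen}. \qed

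%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm-real}}\label{sec-pfreal}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

We need two preliminary lemmas, both valid over $\R$ and over $\C$. The first is the known theorem on isotropic position \cite{Bar98,For02}. We include a proof that covers both fields.

\begin{lem}\label{lem-forster}
Let $x_1,\ldots,x_N$ be nonzero vectors, with repetitions allowed, in a space of dimension $k$. Suppose that for $0<j<k$, every $j$-dimensional subspace contains fewer than $Nj/k$ of them. Then there is an inner product for which the vectors $u_i=x_i/\|x_i\|$ satisfy $\sum_i u_iu_i^*=(N/k)I$.
\end{lem}
\begin{proof}
Start with any inner product and normalize the $x_i$. By compactness there is $0<\kappa<1$ such that, for $0<j<k$, fewer than $Nj/k$ of the vectors are within distance $\kappa$ of any $j$-dimensional subspace. Consider the function
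$$\Phi(S)=\sum_i \log\ip{Sx_i}{x_i}$$
on positive definite operators of determinant one.

Let $S$ have eigenvalues $\lambda_1 \leq \cdots \leq \lambda_k$, and let $V_j$ be the span of the first $j$ eigenvectors. A vector at distance at least $\kappa$ from $V_j$ has $\ip{Sx_i}{x_i} \geq \kappa^2\lambda_{j+1}$. For $0<j<k$ there are at least $N(1-j/k)+1/k$ such vectors. Therefore
\begin{align*}
\Phi(S) &\geq N\log(\kappa^2\lambda_1)+\sum_{j=1}^{k-1}\Big(N\big(1-\tfrac jk\big)+\tfrac1k\Big)\log\frac{\lambda_{j+1}}{\lambda_j} \\
&= 2N\log\kappa+\frac1k\log\frac{\lambda_k}{\lambda_1},
\end{align*}
where we used $\prod_j\l_{}\!\!\!\phantom{.}\lambda_j=1$. So $\Phi$ attains a minimum at some $S$. Take $\ip{Sx}{y}$ as the new inner product. Differentiating at the minimum gives $\sum_i \ip{Hu_i}{u_i}=0$ for every self-adjoint $H$ of trace zero. Thus $\sum_i u_iu_i^*$ is a scalar, and its trace is $N$.
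\end{proof}

Let $P$ be a set of $n$ points that affinely spans a real or complex space of dimension $d$. Put $D=d+1$ and $v_a=(1,a)$ for $a \in P$. These vectors span a space $V$ of dimension $D$. We identify the direction of a chord $\{a,b\}$ with the span of $v_a-v_b$.

\begin{lem}\label{lem-strata}
There are subspaces $0=F_0 \subsetneq F_1 \subsetneq \cdots \subsetneq F_t=V$ with the following properties. Let
$$P_s=\{a \in P \,|\, v_a \in F_s \setminus F_{s-1}\}, \qquad D_s=\dim(F_s/F_{s-1}), \qquad m_s=|P_s|/D_s.$$
Then $m_1 \geq \cdots \geq m_t>0$. Moreover, each $F_s/F_{s-1}$ has an inner product in which the normalized images $u_a$ of the vectors $v_a$, $a \in P_s$, satisfy
$$\sum_{a \in P_s} u_au_a^*=m_sI.$$
\end{lem}
\begin{proof}
Given $F_{s-1} \neq V$, choose $F_s$ to maximize $m_s$, and among the maximizers take one of least dimension. The maximum is positive because the $v_a$ span $V$.

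The space $F_{s+1}$ was also a candidate at step $s$, and its ratio is a weighted average of $m_s$ and $m_{s+1}$. Hence $m_{s+1} \leq m_s$. The minimality of $\dim F_s$ is exactly the hypothesis of Lemma~\ref{lem-forster} for the images of $P_s$ in $F_s/F_{s-1}$.
\end{proof}

\subsection*{Proof of Theorem~\ref{thm-real}}

Let $m=n/D$ and $\eps=D^{-1/27}$. Call the stratum $P_s$ {\em heavy} if $m_s>m/\eps$ and {\em light} if $m_s<\eps m$. Let $Q$ be the union of the other strata.

The $m_s$ are non-increasing. So there are members $F' \subset F''$ of the flag such that the heavy points are those with $v_a \in F'$, and the light points are those with $v_a \notin F''$. Let $n'$ be the number of heavy points, $N=|Q|$ and $E=\dim(F''/F')$. The definitions give
\begin{equation}\label{eq-sizes}
\dim F' \leq \eps D, \qquad n'+N \geq (1-\eps)n.
\end{equation}

Let $W=F''/F'$. Extend the quotient map $F'' \to W$ linearly to $V$, and let $\pi(a)$ be the image of $(1,a)$. This is an affine map that does not vanish on $Q$.

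\begin{claim}\label{cla-frame}
For a suitable inner product on $W$, the map $\pi$ and the weights $w_a=1/m_s$, for $a \in P_s \subset Q$, form an $(\eps,m)$-frame of weight $E$.
\end{claim}
\begin{proof}
The weights lie in the required range, and those of $P_s$ add up to $D_s$. Write $W=\bigoplus_s W_s$, where $W_s$ is a complement of $F_{s-1}/F'$ in $F_s/F'$. Make the summands orthogonal, and give $W_s \cong F_s/F_{s-1}$ the inner product of Lemma~\ref{lem-strata} multiplied by $T^s$.

For $a \in P_s$, the vector $\pi(a)$ has a nonzero component in $W_s$ and no component in later summands. Work in orthonormal coordinates obtained by rescaling fixed orthonormal bases of the summands. As $T \to \infty$, the normalization of $\pi(a)$ tends to the unit vector given by Lemma~\ref{lem-strata}. So $\sum_a w_au_au_a^*$ tends to the identity, and (\ref{eq-frame}) holds for large $T$.
\end{proof}

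Choose a set $Y$ of light points whose vectors form a basis of $V/F''$. Choose $X \subset Q$ whose vectors form a basis of $W$. We count three families of directions.
\begin{enumerate}
\item Take the chords from $y \in Y$ to the $n'+N$ points that are not light. Modulo $F''$, the direction of such a chord is spanned by $v_y$, and so it determines $y$. If $v_y-v_b=\lambda(v_y-v_{b'})$, then reducing modulo $F''$ gives $\lambda=1$ and $b=b'$. We get $(D-\dim F'')(n'+N)$ directions, none of which lies in $F''$.
\item Take the chords from $x \in X$ to the heavy points. The same argument gives $En'$ directions. They lie in $F''$, and the image of each in $W$ is spanned by some $\pi(x)$ with $x \in X$.
\item Theorem~\ref{thm-gen} gives $E(N-E)-O(\eps nD)$ directions of chords of $Q$. They lie in $F''$, and their images in $W$ are not spanned by any $\pi(x)$ with $x \in X$.
\end{enumerate}
The three families are disjoint. Adding their sizes and using (\ref{eq-sizes}), we obtain
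$$\dir(P) \geq (D-\dim F')(n'+N)-E^2-O(\eps nD) \geq nD-D^2-O(\eps nD).$$
Since $D=d+1 \leq n$, the right hand side is $d(n-d)-O(d^{26/27}n)$. \qed

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%
\section{Proof of Theorem~\ref{thm-complex}}\label{sec-pfcomplex}
%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

Apply Lemma~\ref{lem-strata} over $\C$. Write $n_s=|P_s|$ and $n_{<s}=n_1+\cdots+n_{s-1}$. Let $K_s$ be the number of directions of $P$ that lie in $F_s$ but not in $F_{s-1}$. We will show that
\begin{equation}\label{eq-level}
K_s \geq D_sn_{<s}+\frac{(D_s-7)n_s}{2}.
\end{equation}
This is enough. For $s'<s$ we have $m_{s'} \geq m_s$, and so $D_sn_{s'} \geq (D_sn_{s'}+D_{s'}n_s)/2$. Summing (\ref{eq-level}) over $s$ then gives
$$\dir(P) \geq \frac{Dn}{2}-\frac{7n}{2}=\frac{(d-6)n}{2}.$$

Fix $s$, and write the image of $v_a$ in $F_s/F_{s-1}$ as $r_au_a$ with $r_a>0$. For $a,b \in P_s$ put
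$$z_{ab}=\frac{r_au_a-r_bu_b}{\sqrt{r_a^2+r_b^2}}.$$
Call a chord of $P_s$ {\em ordinary} if its line contains no third point of $P$. The vectors $z_{ab}$ of the ordinary chords are the rows of the product of a sparse design matrix with the matrix whose rows are the $u_a$. As in \cite{ADSW14}, we estimate the Frobenius norm of this product in two ways.

\begin{claim}\label{cla-upper}
We have $\;n_sn_{<s}+\sum_{\{a,b\} \text{ \rm ordinary}} \|z_{ab}\|^2 \leq m_sK_s$.
\end{claim}
\begin{proof}
Fix one of the $K_s$ directions, and let $\xi$ be a unit vector spanning its image in $F_s/F_{s-1}$. If an ordinary chord $\{a,b\}$ has this direction, then $z_{ab}$ is a multiple of $\xi$. By Cauchy-Schwarz,
$$\|z_{ab}\|^2=|\ip{z_{ab}}{\xi}|^2 \leq |\ip{u_a}{\xi}|^2+|\ip{u_b}{\xi}|^2.$$
If a chord from $a \in P_s$ to an earlier stratum has this direction, then $|\ip{u_a}{\xi}|^2=1$.

A line through $a \in P_s$ contains at most one point of the earlier strata. So each $a \in P_s$ lies in at most one chord of these two kinds with the given direction. Their contribution to the left hand side is thus at most $\sum_{a \in P_s} |\ip{u_a}{\xi}|^2=m_s$.

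Now sum over the $K_s$ directions. All $n_sn_{<s}$ chords to earlier strata are counted. An ordinary chord is missed only if its direction lies in $F_{s-1}$, and then $z_{ab}=0$.
\end{proof}

\begin{claim}\label{cla-lower}
We have $\;\sum_{\{a,b\} \text{ \rm ordinary}} \|z_{ab}\|^2 \geq (n_s^2-7m_sn_s)/2$.
\end{claim}
\begin{proof}
Let $\varphi_a(y)=\sqrt{2}\,r_ae^{-r_a^2y}$. Then $\int_0^\infty \varphi_a\varphi_b=2r_ar_b/(r_a^2+r_b^2)$, and in particular $\int_0^\infty \varphi_a^2=1$. Expanding the norms shows that, for every $S \subset P_s$,
\begin{equation}\label{eq-identity}
\sum_{\{a,b\} \subset S} \|z_{ab}\|^2=\frac{|S|^2}{2}-\frac12\int_0^\infty \Big\|\sum_{a \in S}\varphi_a(y)u_a\Big\|^2dy.
\end{equation}
Since $\sum_a u_au_a^*=m_sI$, the integrand is at most $m_s\sum_a \varphi_a(y)^2$. So the sum over all chords of $P_s$ is at least $(n_s^2-m_sn_s)/2$.

We must subtract the chords that are not ordinary. Let $\Lambda$ be a line containing such a chord, let $S=\Lambda \cap P_s$ and let $k=|S|$. By (\ref{eq-identity}) the chords of $S$ contribute at most $k^2/2$. Put
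$$f_\Lambda=\sum_{a,b \in S,\ a \neq b} |\ip{u_a}{u_b}|^2.$$
If $k \geq 3$, the Gram matrix of the $u_a$, $a \in S$, has trace $k$ and rank at most two. Hence $f_\Lambda \geq k^2/2-k \geq k^2/6$. If $k=2$, the third point of $\Lambda$ lies in an earlier stratum. The two unit vectors are then parallel, and $f_\Lambda=2 \geq k^2/6$.

So the chords that are not ordinary contribute at most
$$3\sum_\Lambda f_\Lambda \leq 3\sum_{a,b \in P_s} |\ip{u_a}{u_b}|^2=3m_sn_s. \qedhere$$
\end{proof}

Combining the two claims and dividing by $m_s=n_s/D_s$ gives (\ref{eq-level}), and with it Theorem~\ref{thm-complex}. \qed

\end{document}
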